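\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Tc}{\hat{T}_{\rm c}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CQ}{C_{\rm QPSK}}
\newcommand{\It}{\mathsf{I}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mK}{\mathsf{K}}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\mQ}{\mathsf{Q}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\mS}{\mathsf{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\renewcommand{\theassumption}{\Roman{assumption}}

\begin{document}

\title{A short proof of the capacity bounds for noncoherent OFDM fading channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergel and Benedetto bounded the capacity of a noncoherent Gaussian
fading channel with orthogonal frequency division multiplexing (OFDM)
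in terms of the signal-to-noise ratio (SNR) and an effective
coherence time. We give a short, self-contained proof of all three of
their theorems, for both the peak and the quadratic power constraint.
Their two low SNR upper bounds follow from a single trace inequality,
which is proved by completing a square. This removes the longest part
of the original argument, the minimization of the channel estimation
error over all transmitted signals. The lower bounds follow from one
scalar predictor with fixed coefficients. Under the quadratic
constraint the proof gives a stronger upper bound, which closes a
constant factor gap between the original bounds at low SNR.
\end{abstract}

\section{Introduction}
A receiver that does not know the fading must learn it from the
signal that carries the data. The resulting loss of capacity depends
on how fast the channel varies and on how bursty the signal is
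allowed to be.

In this paper we revisit the analysis of this loss by Bergel and
Benedetto \cite{BB}. They considered a stationary Gaussian OFDM
channel, with a limit either on the peak power of a symbol or on the
first two moments of that power. Their main result consists of an
upper bound on the capacity and two lower bounds, obtained with
quadrature phase shift keying (QPSK) and with truncated Gaussian
inputs. We prove all three, with the same constants and ranges of
parameters.

Fourth moment constraints were studied by M\'edard and Gallager
\cite{MG}, and by Subramanian and Hajek \cite{SubH}, whose upper
bounds are quadratic in the signal power. For flat Rayleigh fading
with a peak constraint, Sethuraman and Hajek \cite{SH} found the exact
capacity per unit energy, through a reduction to on-off signals.
Sethuraman et al.\ \cite{SWHL} related the low SNR capacity to the
error in predicting the fading from its noisy past. Durisi et al.\
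\cite{DSBS} treated peak constrained channels that are selective in
both time and frequency. Prediction is also used in \cite{DM,HWL} to
study the rates achieved by Gaussian inputs. We know of no proof of
the three theorems of \cite{BB} other than the original one.

That proof bounds the mutual information from above one symbol at a
time. It must therefore find the past signal that gives the best
channel estimate, and then control the second moment of the gain from
estimation when the past powers are random. We instead treat the
whole block at once. We bound its mutual information by a quadratic
polynomial in the symbol powers, with nonnegative coefficients, and
substitute the moment constraints term by term. The peak constraint
becomes a special case.

Sections \ref{s:notation} and \ref{s:model} fix the notation and the
model, and Section \ref{s:main} states the theorems. Section
\ref{s:disc} derives three properties of the effective coherence
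time, evaluates the gap between the bounds, and gives the sources of
the ideas we use. The theorems are proved in Section \ref{s:bounds},
apart from one estimation lemma, which is proved in Section
\ref{s:est}. Section \ref{s:concl} concludes.

\section{Notation}\label{s:notation}
Logarithms are natural. The identity matrix is $\It$, the conjugate
transpose is marked by $\dagger$, and $\otimes$ is the Kronecker
product. Hermitian matrices are compared in the positive semi-definite
order. The vector $X_k$ has entries $x_{k,m}$, and $X_0^k$ stacks
$X_0,\ldots,X_k$. The letters $u,u',v,w$ without indices denote
$\CN(0,1)$ variables, independent of each other and of all other
variables. Signals are always written in the frequency domain.

\section{System model}\label{s:model}
\subsection{Channel model}
The channel has $N$ frequency bins and $L\le N$ taps. In symbol
$k\ge0$ and bin $0\le m<N$ its output is
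\begin{equation}\label{e:model}
y_{k,m}=g_{k,m}x_{k,m}+w_{k,m},\qquad
g_{k,m}=\sum_{l=0}^{L-1}h_{k,l}\,e^{2\pi i lm/N},
\end{equation}
where the noise samples $w_{k,m}$ are iid $\CN(0,1)$. The gain
$g_{k,m}$ is $\sqrt N\,\tilde{\bf h}_{k,m}$ in the notation of
\cite{BB}. Of the assumptions made there, we need the following.

\begin{assumption}
The taps form a stationary proper complex Gaussian process. The taps,
the noise and the input are mutually independent.
\end{assumption}
\begin{assumption}
Different taps are uncorrelated, their autocovariance functions are
proportional, and their variances sum to $1$.
\end{assumption}
\begin{assumption}
The number $\mu=|E[g_{k,m}]|$ does not depend on $m$.
\end{assumption}

Thus every gain has unit variance, and $G_0^k$ has covariance
$\Delta_k\otimes\mR$. Here $\mR$ is the covariance across bins, which
satisfies $\mR_{m,m}=1$ and hence $|\mR_{m,m'}|\le1$. The
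$(k+1)\times(k+1)$ Toeplitz matrix
\begin{equation}\label{e:Delta}
\Delta_k=\begin{pmatrix}\Delta_{k-1}&D_k\\ D_k^\dagger&1\end{pmatrix}
\end{equation}
is the covariance across time, and (\ref{e:Delta}) defines the vector
$D_k$.

\subsection{Power constraints}
Let $p_k=\sum_m|x_{k,m}|^2$, and let $p_x>0$ be the SNR. The
\emph{peak constraint} requires $p_k\le Np_x$ almost surely for every
$k$. The \emph{quadratic constraint}, with parameter $\alpha\ge1$,
requires
\begin{equation}\label{e:qd}
E[p_k]\le Np_x,\qquad E[p_k^2]\le\alpha N^2p_x^2\qquad\text{for every }k.
\end{equation}
The peak constraint implies (\ref{e:qd}) with $\alpha=1$. As in
\cite{BB}, the capacity is
\[
C=\lim_{n\to\infty}\frac1{nN}\sup I(X_0^{n-1};Y_0^{n-1}),
\]
with the supremum over input laws that meet the constraint. Our upper
bounds hold for the upper limit, and our lower bounds for the lower
limit.

\section{Main results}\label{s:main}
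\begin{definition}[\cite{BB}]
The \emph{effective coherence time} at SNR $p>0$ is
\begin{equation}\label{e:Tc}
\Tc(p)=N+2N\lim_{k\to\infty}
D_k^\dagger\left(\It+Np\,[\Delta_{k-1}-D_kD_k^\dagger]\right)^{-1}D_k .
\end{equation}
\end{definition}

The bounds depend on $\Tc$ through two expressions, which we
abbreviate as
\begin{equation}\label{e:eps}
\varepsilon(p)=\frac1{1+\frac p2(\Tc(p)-N)},\qquad
\bar\varepsilon_r(q)=
\begin{cases}
\varepsilon(q/r),&1\le r<N,\\[1mm]
\dfrac1{1+\frac q{2L}(\Tc(q)-N)},&r=N.
\end{cases}
\end{equation}
An infinite value of $\Tc$ is allowed, with $1/\infty=0$. Theorems
\ref{t:1}--\ref{t:3} are Theorems 1--3 of \cite{BB} written with
these abbreviations, except that (\ref{e:strong}) is an addition.

\begin{theorem}\label{t:1}
Under either power constraint,
\begin{equation}\label{e:coh}
C\le E\left[\log(1+p_x|\mu+u|^2)\right].
\end{equation}
Under the peak constraint,
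\begin{equation}\label{e:ubpk}
C\le p_x\mu^2+p_x-\frac1N\log\bigl(1+Np_x\,\varepsilon(p_x)\bigr).
\end{equation}
Under the quadratic constraint,
\begin{align}
C&\le p_x\mu^2+p_x-\frac1{\alpha N}
\log\bigl(1+\alpha Np_x\,\varepsilon(\alpha p_x)\bigr)\label{e:strong}\\
&\le p_x\mu^2+\alpha p_x\bigl(1-\varepsilon(p_x)\bigr)
+\tfrac12\alpha Np_x^2.\label{e:ubqd}
\end{align}
\end{theorem}
The proof is in Subsections \ref{ss:coh} and \ref{ss:low}.

The lower bounds use $r$ of the $N$ bins, with a duty cycle of
$1/\beta$. If a bin carries power $s$ and its gain is estimated with
error variance $\delta$, its effective SNR is the random variable
\[
\rho(s,\delta)=\frac{s\,|\mu+\sqrt{1-\delta}\,u|^2}{1+s\delta}.
\]
The mutual information of QPSK in Gaussian noise at SNR $\rho$ is
\begin{equation}\label{e:CQ}
\CQ(\rho)=\log4-\sqrt{\frac2\pi}\int_{-\infty}^\infty e^{-y^2/2}
\log\left(1+e^{-2(\rho+\sqrt\rho\,y)}\right)dy .
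\end{equation}

\begin{theorem}\label{t:2}
Let $1\le r\le N$. Let $\beta=1$ under the peak constraint, and
$1\le\beta\le\alpha$ under the quadratic constraint. Then
\[
C\ge\frac r{N\beta}\,
E\left[\CQ\left(\rho\left(\frac{\beta Np_x}r,\,
\bar\varepsilon_r(\beta p_x)\right)\right)\right].
\]
\end{theorem}
The proof is in Subsection \ref{ss:qpsk}, using Lemmas \ref{l:rate}
and \ref{l:est}.

\begin{theorem}\label{t:3}
Let $\mu=0$, $1\le r\le N$ and $\eta>0$. Under the quadratic
constraint, for $1\le\beta\le\frac{\alpha r(1+\eta)^2}{1+r(1+\eta)^2}$,
\begin{equation}\label{e:tgqd}
C\ge\frac r{N\beta}\left\{E\left[\log\left(1+\rho\left(\frac{\beta Np_x}r,\,
\bar\varepsilon_r\Bigl(\frac{\beta p_x}{\nu_{\rm qd}}\Bigr)\right)\right)\right]
-\eta\right\}.
\end{equation}
Under the peak constraint, for $\eta<\xi<\infty$,
\begin{equation}\label{e:tgpk}
C\ge\frac rN\left\{E\left[\log\left(1+\rho\left(\frac{Np_xp_z}{r\xi},\,
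\bar\varepsilon_r\Bigl(\frac{p_x}{\nu_{\rm pk}}\Bigr)\right)\right)\right]
+\log\theta\right\}.
\end{equation}
Here $\theta=e^{-\eta}-e^{-\xi}$ and
\[
p_z=1+\frac{\eta e^{-\eta}-\xi e^{-\xi}}\theta,\qquad
\nu_{\rm qd}=(1+\eta)\log(1+1/\eta),\qquad
\nu_{\rm pk}=\frac{\xi\log(1+1/\eta)}{1-e^{\eta-\xi}}.
\]
\end{theorem}
The proof is in Subsection \ref{ss:tg}, using the same two lemmas. To
recover the formulas as printed in \cite{BB}, note that for $\mu=0$ we
have $\rho\bigl(s,\frac1{1+a}\bigr)=s|u|^2/\bigl(1+\frac{1+s}a\bigr)$,
and optimize over the free parameters.

\section{Discussion}\label{s:disc}
\subsection{Effective coherence time}
Put $t=Np$. Suppose that $g_{0,m},\ldots,g_{k-1,m}$ are observed in
white noise of variance $1/t$. The best affine predictor of $g_{k,m}$
has mean square error
\begin{equation}\label{e:epsk}
\varepsilon_k(p)=1-tD_k^\dagger(\It+t\Delta_{k-1})^{-1}D_k,
\qquad \varepsilon_0(p)=1 .
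\end{equation}
We need three elementary properties (compare \cite{BB,SWHL}).
\begin{enumerate}
\item\label{p:lim} \emph{$\varepsilon_k(p)\to\varepsilon(p)$.} By
stationarity $\varepsilon_k(p)$ is nonincreasing in $k$, and by the
matrix inversion lemma
\[
1/\varepsilon_k(p)=1+tD_k^\dagger
\left(\It+t[\Delta_{k-1}-D_kD_k^\dagger]\right)^{-1}D_k .
\]
This also shows that the limit in (\ref{e:Tc}) exists in $[0,\infty]$.

\item\label{p:mon} \emph{$\Tc(p)$ and $(1-\varepsilon(p))/p$ are
nonincreasing in $p$.} This is seen from (\ref{e:Tc}) and
(\ref{e:epsk}), because $\Delta_{k-1}$ and the Schur complement
$\Delta_{k-1}-D_kD_k^\dagger$ are positive semi-definite.

\item\label{p:det} \emph{$\frac1n\log\det(\It+t\Delta_{n-1})\to
\log(1+t\varepsilon(p))$.} Indeed, (\ref{e:Delta}) and the block
determinant formula give
$\det(\It+t\Delta_k)=(1+t\varepsilon_k(p))\det(\It+t\Delta_{k-1})$.
\end{enumerate}
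The rest of this section is not used in the proofs.

\subsection{Bound gap at finite SNR}
Consider $\mu=0$ and the quadratic constraint. Where (\ref{e:coh}) and
(\ref{e:ubqd}) cross, the upper and lower bounds of \cite{BB} differ
by a factor of about $2-1/\alpha$, even if $\Tc$ is large and nearly
constant. The bound (\ref{e:strong}) removes this factor. Put
$t=\alpha Np_x$, $\delta=\varepsilon(\alpha p_x)$ and
$C_0=p_x(1-\delta)$. If $N<\Tc(\alpha p_x)<\infty$, then
\begin{equation}\label{e:gap}
(1-2t)\,C_0\le C\le\left(1+\frac N{\Tc(\alpha p_x)-N}\right)C_0 .
\end{equation}
For the upper bound, (\ref{e:strong}) gives $C\le
C_0+p_xt\delta^2/2$, and (\ref{e:eps}) gives
$t\delta/2=N(1-\delta)/(\Tc(\alpha p_x)-N)$. For the lower bound we
follow \cite{BB}. Substituting $\log(1+e^{-a})\le\log2-a/2+a^2/8$ in
(\ref{e:CQ}) gives $\CQ(\rho)\ge\rho-\rho^2$. Theorem \ref{t:2} with
$r=1$ and $\beta=\alpha$ then yields, with
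$\gamma=t(1-\delta)/(1+t\delta)$,
\[
C\ge\frac{p_x}t(\gamma-2\gamma^2)
\ge C_0\bigl(1-t\delta-2t(1-\delta)\bigr)\ge(1-2t)\,C_0 .
\]

\subsection{Comparison to known results}
\subsubsection{Upper bounds}
The function $\Phi$ of Subsection \ref{ss:low} is the Gaussian
divergence used in \cite{SubH,SH}. Its integral representation is the
Gaussian case of the relation between mutual information and mean
square error \cite{GSV}, which Durisi et al.\ \cite{DSBS} applied under
peak constraints. Choosing $\mB=\It$ in (\ref{e:square}) below gives
$\Phi(\mQ)\le\frac12\Tr\mQ^2$, the fourth order bound of
\cite{MG,SubH}. The step we add is to insert a matrix $\mB$ matched to
the channel, which makes the bound on $E[\Phi]$ exact at every SNR. It
takes the place of Lemmas 1.a and 1.b and Appendix B of \cite{BB}.

For $N=1$ and $\mu=0$, the right side of (\ref{e:strong}) is $p_x$
times the capacity per unit energy found in \cite{SH} for peak power
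$\alpha p_x$. Thus that bound remains valid when the peak constraint
is relaxed to a moment constraint. For flat fading with a true peak
constraint, a tighter bound is given in \cite{SWHL}.

\subsubsection{Lower bounds}
The inputs, the conditioning on past symbols, the role of
$E[|x|^{-2}]$ and the use of convexity in the error variance are all
taken from \cite{BB}. What changes is how these steps are proved.
Dividing past outputs by past inputs, as Lapidoth \cite{Lap} did for
flat fading, and then projecting, reduces every case to one scalar
predictor. This replaces the tap by tap analysis and the matrix
derivatives in Lemmas 2.b and 3.b and Appendix C of \cite{BB}. The
generalized mutual information is replaced by the linear estimation
bound on entropy used by M\'edard \cite{Med}, and convexity is reduced
to the fact that $|u|^2$ has unit variance.

\section{Channel capacity and bounds}\label{s:bounds}
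Throughout this section $X$, $Y$ and $G$ stack the first $n$ symbols,
and $\Delta=\Delta_{n-1}$.

\subsection{Coherent channel upper bound}\label{ss:coh}
This bound is standard. Since $G$ is independent of $X$, and Gaussian
variables maximize entropy,
\[
I(X;Y)\le I(X;Y\mid G)\le\sum_{k,m}
E\left[\log\left(1+|g_{k,m}|^2E[|x_{k,m}|^2]\right)\right].
\]
Each $|g_{k,m}|$ is distributed as $|\mu+u|$, and the $nN$ numbers
$E[|x_{k,m}|^2]$ have average at most $p_x$. Concavity of the
logarithm gives (\ref{e:coh}).

\subsection{Low SNR upper bound}\label{ss:low}
Let $\mK=\Delta\otimes\mR$, let $\mS$ be the diagonal matrix with
entries $|x_{k,m}|^2$, and let $\mQ=\mK^{1/2}\mS\mK^{1/2}$. For a
positive semi-definite matrix $\mM$ of any size, define
\[
\Phi(\mM)=\Tr\mM-\log\det(\It+\mM).
\]

\begin{lemma}\label{l:trace}
Let $t=\alpha Np_x$. Every input that satisfies (\ref{e:qd}) has
\[
E[\Phi(\mQ)]\le\frac1\alpha\,\Phi(t\Delta).
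\]
\end{lemma}
Equality holds if, with probability $1/\alpha$, one fixed bin carries
power $t$ in every symbol, and otherwise nothing is sent. The matrix
$\mB$ in the proof is chosen to fit this input.

\begin{IEEEproof}
Integrating for each eigenvalue separately gives
\[
\Phi(\mM)=\int_0^1\phi_\tau(\mM)\,d\tau,\qquad
\phi_\tau(\mM)=\Tr\left[\mM-\mM(\It+\tau\mM)^{-1}\right].
\]
So it suffices to show that
$E[\phi_\tau(\mQ)]\le\phi_\tau(t\Delta)/\alpha$ for each $\tau\in[0,1]$.

For any Hermitian $\mB$, expanding
$\bigl(\mB-(\It+\tau\mQ)^{-1}\bigr)(\It+\tau\mQ)
\bigl(\mB-(\It+\tau\mQ)^{-1}\bigr)\ge0$ gives
\[
\It-(\It+\tau\mQ)^{-1}\le(\It-\mB)^2+\tau\mB\mQ\mB .
\]
Taking the trace against $\mQ\ge0$, we obtain
\begin{equation}\label{e:square}
\phi_\tau(\mQ)\le\Tr[\mQ(\It-\mB)^2]+\tau\Tr[\mQ\mB\mQ\mB].
\end{equation}

Choose $\mB=\mA\otimes\It$ with $\mA=(\It+\tau t\Delta)^{-1}$. Then
$\mB$ commutes with $\mK^{1/2}$, and $\Delta\mA$ is Hermitian. Using
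$\mR_{m,m}=1$ and $|\mR_{m,m'}|\le1$, the two traces are
\begin{align*}
\Tr[\mQ(\It-\mB)^2]&=\Tr\left[\mS\,(\Delta(\It-\mA)^2\otimes\mR)\right]
=\sum_kp_k\,\bigl(\Delta(\It-\mA)^2\bigr)_{k,k},\\
\Tr[\mQ\mB\mQ\mB]&=\Tr\left[\mS\,(\Delta\mA\otimes\mR)\,
\mS\,(\Delta\mA\otimes\mR)\right]\\
&=\sum_{k,j,m,m'}|x_{k,m}|^2|x_{j,m'}|^2\,
|(\Delta\mA)_{k,j}|^2\,|\mR_{m,m'}|^2
\le\sum_{k,j}p_kp_j\,|(\Delta\mA)_{k,j}|^2 .
\end{align*}
All coefficients are deterministic and nonnegative. By (\ref{e:qd})
and the Cauchy--Schwarz inequality, $E[p_k]\le t/\alpha$ and
$E[p_kp_j]\le t^2/\alpha$. Since $\tau t\Delta\mA=\It-\mA$, we conclude
that
\[
E[\phi_\tau(\mQ)]
\le\frac t\alpha\Tr\left[\Delta(\It-\mA)^2+\tau t\Delta^2\mA^2\right]
=\frac t\alpha\Tr[\Delta(\It-\mA)]
=\frac1\alpha\,\phi_\tau(t\Delta),
\]
as required.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t:1}]
Given $X$, the output is Gaussian with covariance $\It+{\rm
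diag}(X)\mK\,{\rm diag}(X)^\dagger$, whose determinant is
$\det(\It+\mQ)$. Also $\Tr\mQ=\sum_kp_k$. The Gaussian entropy bound
and $\log(1+a)\le a$ therefore give
\begin{align*}
I(X;Y)&\le\sum_{k,m}\log\left(1+(1+\mu^2)E[|x_{k,m}|^2]\right)
-E[\log\det(\It+\mQ)]\\
&\le nNp_x\mu^2+E[\Phi(\mQ)].
\end{align*}
Apply Lemma \ref{l:trace}, divide by $nN$, and let $n\to\infty$. Since
$\Tr\Delta=n$, Property \ref{p:det} gives (\ref{e:strong}). The case
$\alpha=1$ gives (\ref{e:ubpk}).

Finally, by $\log(1+a)\ge a-a^2/2$ and $\varepsilon\le1$, the right
side of (\ref{e:strong}) is at most
$p_x\mu^2+p_x(1-\varepsilon(\alpha p_x))+\frac12\alpha Np_x^2$.
Property \ref{p:mon} gives $1-\varepsilon(\alpha
p_x)\le\alpha(1-\varepsilon(p_x))$, and (\ref{e:ubqd}) follows.
\end{IEEEproof}

\subsection{Lower bound for a general modulation}
Fix $r$, $\beta$ and a complex random variable $x$ that has finite
power and is almost surely nonzero. Both lower bounds use the
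following \emph{on-off input}. With probability $1/\beta$ the whole
block is on: the entries $x_{k,m}$ with $m<r$ are iid copies of $x$,
and the others are zero. Otherwise $X=0$. For $0\le\delta\le1$ define
\begin{equation}\label{e:J}
J(\delta)=I(x;y\mid u),\qquad
y=\bigl(\mu+\sqrt{1-\delta}\,u\bigr)x+\sqrt\delta\,vx+w .
\end{equation}

\begin{lemma}\label{l:rate}
Suppose that the on-off input meets the power constraint, and that
$E[|x|^{-2}]\le r/(Nq)$ for some $q>0$. Let $f\le J$ be continuous and
nonincreasing on $[0,1]$. If $|x|$ is constant, or if $f$ is convex,
then
\[
C\ge\frac r{N\beta}\,f\bigl(\bar\varepsilon_r(q)\bigr).
\]
\end{lemma}
\begin{IEEEproof}
Whether the block is on is a function of $X$, so $I(X;Y)\ge\frac1\beta
I(X;Y\mid\text{on})$. From here on we condition on the block being on.
The inputs are then independent, so the chain rule gives
\[
I(X;Y)\ge\sum_{k<n}\sum_{m<r}I(x_{k,m};y_{k,m}\mid X_0^{k-1},Y_0^{k-1}).
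\]
Given $X_0^{k-1}$, the gain $g_{k,m}$ and the outputs $Y_0^{k-1}$ are
jointly Gaussian. Hence the gain is the sum of its conditional mean,
with law $\CN(E[g_{k,m}],1-\delta_{k,m})$, and an error with law
$\CN(0,\delta_{k,m})$ that is independent of $Y_0^{k-1}$. Here
\begin{equation}\label{e:delta}
\delta_{k,m}={\rm Var}(g_{k,m}\mid X_0^{k-1},Y_0^{k-1})
\end{equation}
depends only on the past inputs. In fact it depends only on their
moduli, because the noise is circularly symmetric. Up to a fixed phase
rotation this is the channel (\ref{e:J}), so the $(k,m)$ term of the
sum equals
\[
E[J(\delta_{k,m})]\ge E[f(\delta_{k,m})]\ge f(E[\delta_{k,m}]).
\]
The last step is Jensen's inequality if $f$ is convex. If $|x|$ is
constant, it holds because $\delta_{k,m}$ is deterministic. Lemma
\ref{l:est} below shows that
$\limsup_kE[\delta_{k,m}]\le\bar\varepsilon_r(q)$, and averaging over
$k$ completes the proof.
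\end{IEEEproof}

\subsection{QPSK lower bound}\label{ss:qpsk}
\begin{IEEEproof}[Proof of Theorem \ref{t:2}]
Let $x$ be uniform on $\sqrt s\,\{\pm1,\pm i\}$, with $s=\beta Np_x/r$.
Then $E[p_k]=Np_x$ and $E[p_k^2]=\beta N^2p_x^2$, and $p_k=Np_x$ if
$\beta=1$. So the power constraint holds.

The noise $\sqrt\delta\,vx+w$ in (\ref{e:J}) has law
$\CN(0,1+s\delta)$ and is independent of $(x,u)$. Therefore
$J(\delta)=E[\CQ(\rho(s,\delta))]$, which is continuous in $\delta$.
For $\delta<\delta'$, write the gain as
$\mu+\sqrt{1-\delta'}\,u+\sqrt{\delta'-\delta}\,u'+\sqrt\delta\,v$.
Then $J(\delta')=I(x;y,u)\le I(x;y,u,u')=J(\delta)$. Now apply Lemma
\ref{l:rate} with $f=J$ and $q=\beta p_x$.
\end{IEEEproof}

\subsection{Truncated Gaussian lower bound}\label{ss:tg}
\begin{IEEEproof}[Proof of Theorem \ref{t:3}]
Let $z$ have density $e^{-|z|^2}/(\pi\theta)$ on
$\eta\le|z|^2\le\xi$, where $\xi=\infty$ is allowed. Then
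$E[|z|^2]=p_z$, and its differential entropy is
$h(z)=\log(\pi\theta)+p_z\ge\log(\pi e\theta p_z)$. Let
$x=\sqrt{s/p_z}\,z$, with $s$ chosen below. It has zero mean, power
$s$, and $h(x)\ge\log(\pi e\theta s)$.

Given $u$, the noise $\sqrt\delta\,vx+w$ is uncorrelated with $x$ and
has variance $1+s\delta$. The best linear estimate of $x$ from $y$
thus has mean square error $s/(1+\rho(s,\delta))$. Bounding $h(x\mid
y,u)$ by the entropy of a Gaussian variable with this variance gives
\[
J(\delta)\ge f(\delta):=\log\theta+E[\log(1+\rho(s,\delta))]
=\log\theta+E\left[\log\frac{1+s\delta+s(1-\delta)|u|^2}{1+s\delta}\right].
\]
The function $f$ is continuous and nonincreasing. It is convex because
$E[(1-|u|^2)^2]=1$:
\[
f''(\delta)=\frac{s^2}{(1+s\delta)^2}
-E\left[\frac{s^2(1-|u|^2)^2}{(1+s\delta+s(1-\delta)|u|^2)^2}\right]\ge0 .
\]
The classical inequality $\int_\eta^\infty a^{-1}e^{-a}\,da\le
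e^{-\eta}\log(1+1/\eta)$ \cite[5.1.20]{AS} gives
\begin{equation}\label{e:inv}
E[|x|^{-2}]\le\frac{p_z}s\cdot\frac{\log(1+1/\eta)}{1-e^{\eta-\xi}}.
\end{equation}

For the quadratic constraint take $\xi=\infty$ and $s=\beta Np_x/r$.
Then $\log\theta=-\eta$, and $|z|^2$ has mean $1+\eta$ and variance
$1$. Hence $E[p_k]=Np_x$ and
\[
E[p_k^2]=\beta N^2p_x^2\left(1+\frac1{r(1+\eta)^2}\right)\le\alpha N^2p_x^2 .
\]
By (\ref{e:inv}), Lemma \ref{l:rate} applies with $q=\beta
p_x/\nu_{\rm qd}$, and gives (\ref{e:tgqd}).

For the peak constraint take $\beta=1$ and $s=Np_xp_z/(r\xi)$, so that
$p_k\le rs\xi/p_z=Np_x$. By (\ref{e:inv}), Lemma \ref{l:rate} applies
with $q=p_x/\nu_{\rm pk}$, and gives (\ref{e:tgpk}).
\end{IEEEproof}

\section{Channel estimation}\label{s:est}
It remains to bound the mean of (\ref{e:delta}). Any estimator gives
an upper bound, and we use a predictor whose coefficients do not
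depend on the data.

\begin{lemma}\label{l:est}
Let the inputs in the first $r$ bins be iid copies of $x$, with
$E[|x|^{-2}]\le r/(Nq)$. Then
$\limsup_kE[\delta_{k,m}]\le\bar\varepsilon_r(q)$ for every $m<r$.
\end{lemma}
\begin{IEEEproof}
If $r<N$, let $\Pi$ be the $r\times r$ identity and let $d=r$. If
$r=N$, let $\Pi$ be the orthogonal projection onto the span of the $L$
orthogonal vectors $(e^{2\pi ilm/N})_{0\le m<N}$, $0\le l<L$, and let
$d=L$. In both cases $\Pi$ fixes the vector of active gains, by
(\ref{e:model}), and $\sum_{m'}|\Pi_{m,m'}|^2=\Pi_{m,m}=d/r$.

From the past inputs and outputs we can form, for each $j<k$,
\[
\sum_{m'<r}\Pi_{m,m'}\frac{y_{j,m'}}{x_{j,m'}}
=g_{j,m}+\sum_{m'<r}\Pi_{m,m'}\frac{w_{j,m'}}{x_{j,m'}} .
\]
The noise terms on the right are iid over $j$ and independent of the
gains. They have zero mean and variance $\frac drE[|x|^{-2}]\le
d/(Nq)$. The error of an affine predictor depends only on first and
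second moments, so the predictor of (\ref{e:epsk}) with $p=q/d$ has
mean square error at most $\varepsilon_k(q/d)$. The conditional mean
does at least as well. By Property \ref{p:lim},
\[
E[\delta_{k,m}]\le\varepsilon_k(q/d)\longrightarrow\varepsilon(q/d).
\]
For $r<N$ the limit equals $\bar\varepsilon_r(q)$. For $r=N$ it is at
most $\bar\varepsilon_N(q)$, since $\Tc(q/L)\ge\Tc(q)$ by Property
\ref{p:mon}.
\end{IEEEproof}

\section{Conclusions}\label{s:concl}
We proved the three capacity theorems of Bergel and Benedetto without
computing the conditional covariance matrix of the channel. One trace
inequality gives the low SNR upper bounds for both power constraints,
and one scalar predictor serves both modulations and every number of
active bins. The proof also shows that, under the quadratic
constraint, the effective coherence time should be evaluated at
$\alpha p_x$. By (\ref{e:gap}), the capacity of a zero mean channel is
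$p_x(1-\varepsilon(\alpha p_x))$ up to a small relative error whenever
$\alpha Np_x\ll1$ and $\Tc(\alpha p_x)\gg N$.

\begin{thebibliography}{99}
\bibitem{BB}
I.~Bergel and S.~Benedetto, ``Bounds on the capacity of OFDM
underspread frequency selective fading channels,'' arXiv:1107.0639,
2011.

\bibitem{MG}
M.~M\'edard and R.~G. Gallager, ``Bandwidth scaling for fading
multipath channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~4,
pp.~840--852, 2002.

\bibitem{SubH}
V.~G. Subramanian and B.~Hajek, ``Broad-band fading channels: Signal
burstiness and capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~48,
no.~4, pp.~809--827, 2002.

\bibitem{SH}
V.~Sethuraman and B.~Hajek, ``Capacity per unit energy of fading
channels with a peak constraint,'' \emph{IEEE Trans. Inf. Theory},
vol.~51, no.~9, pp.~3102--3120, 2005.

\bibitem{SWHL}
V.~Sethuraman, L.~Wang, B.~Hajek, and A.~Lapidoth, ``Low-SNR capacity
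of noncoherent fading channels,'' \emph{IEEE Trans. Inf. Theory},
vol.~55, no.~4, pp.~1555--1574, 2009.

\bibitem{DSBS}
G.~Durisi, U.~G. Schuster, H.~B\"olcskei, and S.~Shamai, ``Noncoherent
capacity of underspread fading channels,'' \emph{IEEE Trans. Inf.
Theory}, vol.~56, no.~1, pp.~367--395, 2010.

\bibitem{DM}
M.~D\"orpinghaus and H.~Meyr, ``On the achievable rate of stationary
Rayleigh flat-fading channels with Gaussian inputs,'' arXiv:1103.0326,
2011.

\bibitem{HWL}
S.~Herbert, I.~Wassell, and T.-H. Loh, ``A simple lower bound on the
noncoherent capacity of highly underspread fading channels,''
arXiv:1406.5926, 2014.

\bibitem{GSV}
D.~Guo, S.~Shamai, and S.~Verd\'u, ``Mutual information and minimum
mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf.
Theory}, vol.~51, no.~4, pp.~1261--1282, 2005.

\bibitem{Lap}
A.~Lapidoth, ``On the asymptotic capacity of stationary Gaussian
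fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~2,
pp.~437--446, 2005.

\bibitem{Med}
M.~M\'edard, ``The effect upon channel capacity in wireless
communications of perfect and imperfect knowledge of the channel,''
\emph{IEEE Trans. Inf. Theory}, vol.~46, no.~3, pp.~933--946, 2000.

\bibitem{AS}
M.~Abramowitz and I.~A. Stegun, \emph{Handbook of Mathematical
Functions}. Dover, 1965.
\end{thebibliography}

\end{document}
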